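\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Analysis of Guess \& Check Codes for Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guess \& Check (GC) codes, due to Kas Hanna and El Rouayheb, are systematic binary codes that protect a $k$-bit message against a constant number $\delta$ of deletions using $c>\delta$ MDS parity symbols. The main theorem on these codes bounds the probability of decoding failure by $\mathcal{O}(k^{2\delta-c}/\log^{\delta}k)$, for a uniform message and deletion positions that are independent of it. We give a short, self-contained proof of this theorem. It rests on one observation: if the missing bits are refilled at random at any $\delta$ fixed positions, the result differs from the message by uniform noise on a union of $\delta$ intervals. The minimum distance of the MDS code and a union bound then give the stronger estimate $\mathcal{O}(k^{2\delta-c-1}\log^{\delta}k)$.
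\end{abstract}

\section{Introduction}
A deletion removes a bit from a string and shifts all the bits that follow it. A receiver that puts the bit back in the wrong place may therefore get many positions wrong. For instance, deleting the first bit of $010101$ and restoring it at the end gives $101010$. This is the obstacle to using ordinary erasure codes against deletions, as one would like to do when synchronizing two remote copies of a file by sending a few parities.

Kas Hanna and El Rouayheb~\cite{GC} introduced Guess \& Check (GC) codes to get around this obstacle. Their decoder guesses which blocks of the message lost bits, recovers these blocks as erasures, and tests the guess against the spare parities. In this paper, we give a simple proof that this procedure rarely fails. The idea is that a misplaced bit disturbs only the interval between its true and its guessed position. If the disturbed intervals meet few blocks, the parities detect any change. If they meet many blocks, they carry many uniform bits, and the parities detect the change with high probability.

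\subsection{Related work}
Levenshtein~\cite{L66} showed that Varshamov-Tenengolts codes correct one deletion. Zero-error codes for several deletions were later constructed by Brakensiek {\em et al.}~\cite{B16}, by Sima {\em et al.}~\cite{SGB}, and recently by Gabrys {\em et al.}~\cite{GSY}, among others. These results concern other codes and do not bound the failure probability of GC codes.

GC codes first appeared in~\cite{GCisit}. The closest work to ours is~\cite{GC}, which contains the only earlier argument we know for the general theorem. It bounds the number of messages that a given guess can map to the same decoded string. To do so, it sorts the message bits into fixed bits and two types of free bits, and studies the resulting systems of equations in a polynomial basis, first for one deletion and then in general. The theorem is used for list decoding in~\cite{List}, and its method is adapted to localized deletions in~\cite{Local}. A variant of the code for random edits is studied in~\cite{GCplus}.

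Our tools are standard. It is folklore that the sums $u_p+u_{p+s}$ of a uniform binary string and a nonzero shift of it are independent, and Claim~\ref{claim:1} is a version of this fact in which the shift varies along the string. Union bounds over alignments, combined with a rank argument for each alignment, were used for Reed-Solomon codes by Con {\em et al.}~\cite{CST,CGLZ}. The chain decomposition in~\cite{CGLZ} exploits, as we do, the fact that alignments preserve order. In those works the code is random, whereas here the code is fixed and the message is random.

\subsection{Contributions}
The code, the decoder, and the counts of redundancy and complexity are those of~\cite{GC}. Our contributions concern the probability of decoding failure: (i)~we prove the main theorem of~\cite{GC} for all $\delta$ at once, from one elementary claim and with no computation in the extension field; (ii)~the same proof improves the bound by a factor of order $k/\log^{2\delta}k$, and for $c\geq 2\delta$ the new exponent of $k$ is the best one that holds for all MDS codes; (iii)~the proof avoids a step of the original argument that is not valid as written (Remark~\ref{rem:gap}).

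\subsection{Organization}
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the theorem. Two examples in Section~\ref{sec:ex} illustrate the argument. Section~\ref{sec:code} recalls the code, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:disc} discusses the original argument and the tightness of the bound, and Section~\ref{sec:conc} lists two open problems.

\section{Notation}
\label{sec:not}
The message has $k$ bits and the codeword has $n$ bits. The integers $c>\delta\geq 1$ are constants, and logarithms are binary. As in~\cite{GC}, $k$ is a power of $2$. We put $\ell=\log k$, $m=\lceil k/\ell\rceil$ and $q=2^{\ell}=k$, and assume that $q>m+c$.

The positions $1,\ldots,k$ are divided into $m$ consecutive {\em blocks} of length $\ell$, except that the last block may be shorter. The bits of a block, padded with zeros if needed, are read as the coordinates of a symbol of $GF(q)$ in a fixed basis over $GF(2)$. Fix any systematic linear $(m+c,m)$ MDS code over $GF(q)$, such as a Reed-Solomon code. For $\mathbf{z}\in GF(2)^k$, let $P(\mathbf{z})\in GF(q)^c$ be the vector of parity symbols of $\mathbf{z}$. The map $P$ is additive. Since the code has minimum distance $c+1$,
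\begin{equation}
\label{e:mds}
\mathbf{z}\neq\mathbf{0}\ \text{ and }\ P(\mathbf{z})=\mathbf{0}
\quad\Longrightarrow\quad
\mathbf{z}\text{ is nonzero in at least } c+1 \text{ blocks}.
\end{equation}

\section{Main Result}
\label{sec:main}
A message $\mathbf{u}\in GF(2)^k$ is encoded into a GC codeword $\mathbf{x}$, and at most $\delta$ bits are deleted anywhere in $\mathbf{x}$. Let $F$ be the event that the decoder of Section~\ref{sec:code} declares a failure. The following is Theorem~1 of~\cite{GC}, with the sharper inequality~\eqref{e:main} added.

\begin{theorem}
\label{thm:1}
Let $c>\delta$ be constants. The GC encoder and decoder are deterministic, and after at most $\delta$ deletions the decoder either returns $\mathbf{u}$ or declares a failure. Moreover:
\begin{enumerate}
\item The redundancy is $n-k=c(\delta+1)\log k$ bits.
\item Encoding takes time $\mathcal{O}(k\log k)$ and decoding takes time $\mathcal{O}\big(k^{\delta+1}/\log^{\delta-1}k\big)$.
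\item If $\mathbf{u}$ is uniform and the deletion positions are independent of $\mathbf{x}$, then
\begin{equation}
\label{e:main}
\Pr(F)\leq 2^{\delta}k^{\delta-c}+\big(4(c+1)\log k\big)^{\delta}\,k^{2\delta-c-1}.
\end{equation}
In particular, $\Pr(F)=\mathcal{O}\big(k^{2\delta-c}/\log^{\delta}k\big)$.
\end{enumerate}
\end{theorem}

\noindent Since $\delta\geq 1$, the right side of~\eqref{e:main} is $\mathcal{O}(k^{2\delta-c-1}\log^{\delta}k)$. This gives the last assertion, because $\log^{2\delta}k=\mathcal{O}(k)$. It also shows that $\Pr(F)$ decays polynomially in $k$ as soon as $c\geq 2\delta$.

\section{Examples}
\label{sec:ex}
\begin{example}[The effect of a wrong guess]
\label{ex:1}
Let $k=16$ and $\delta=2$. Suppose that the bits $a_1,a_2$ at positions $3$ and $12$ of $\mathbf{u}$ are deleted, leaving $w_1,\ldots,w_{14}$. Form $\mathbf{v}$ by inserting bits $b_1,b_2$ at positions $9$ and $14$ instead:
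\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccc|cccc|cccc|cccc}
\mathbf{u}&w_1&w_2&a_1&w_3&w_4&w_5&w_6&w_7&w_8&w_9&w_{10}&a_2&w_{11}&w_{12}&w_{13}&w_{14}\\
\mathbf{v}&w_1&w_2&w_3&w_4&w_5&w_6&w_7&w_8&b_1&w_9&w_{10}&w_{11}&w_{12}&b_2&w_{13}&w_{14}\\ \hline
\mathbf{u}+\mathbf{v}&0&0&*&*&*&*&*&*&*&0&0&*&*&*&0&0
\end{array}
\]
The sum vanishes outside the intervals $[3,9]$ and $[12,14]$. If all the variables are independent uniform bits, then so are the ten starred entries. Each block that contains a star is either filled with stars or contains an endpoint of an interval.
\end{example}

\begin{example}[A harmless wrong guess]
\label{ex:2}
Let $\delta=1$, and suppose that $u_{\ell}$, the last bit of block~$1$, is deleted. With probability $1/2$ we have $u_{\ell}=u_{\ell+1}$, and deleting the first bit of block~$2$ would give the same string. The wrong guess ``block $2$'' then passes every check, but it returns $\mathbf{u}$ and causes no failure. The analysis must therefore count wrong strings rather than wrong guesses.
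\end{example}

\section{Encoding and Decoding of GC Codes}
\label{sec:code}
We recall the scheme of~\cite{GC}.

\subsection{Encoding Steps}
The encoder computes $P(\mathbf{u})$, writes it as $c\ell$ bits, and repeats each of these bits $\delta+1$ times in a row. The codeword $\mathbf{x}$ is $\mathbf{u}$ followed by the repeated bits.

\subsection{Decoding Steps}
\noindent $1)$ {\em Reading the parities.} Let $\mathbf{y}$ be the received string. For $i\leq n-\delta$ we have $y_i=x_{i+s_i}$, where $s_i\in\{0,\ldots,\delta\}$ depends only on the deletion positions. If the copies of a parity bit occupy positions $i,\ldots,i+\delta$ of $\mathbf{x}$, then $y_i$ equals that bit. Hence the decoder knows $P(\mathbf{u})$. Also, the prefix $\mathbf{w}=(y_1,\ldots,y_{k-\delta})$ is $\mathbf{u}$ with a set $D$ of exactly $\delta$ positions removed, and $D$ depends only on the deletion positions.\footnote{This spells out the reduction in~\cite{GC} to exactly $\delta$ deletions in the systematic bits. An implementation that keeps a longer prefix of $\mathbf{y}$ as a subsequence of $\mathbf{u}$ can only have fewer candidates, so~\eqref{e:main} holds for it too.}

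\noindent $2)$ {\em Guessing.} A {\em case} is a distribution of the $\delta$ deletions among the $m$ blocks. The decoder tries all the cases, of which there are at most $m^{\delta}$.

\noindent $3)$ {\em Checking.} In each case, the decoder cuts $\mathbf{w}$ into $m$ sub-blocks of the lengths that the case prescribes. It erases the blocks that are assumed to have lost bits, and recovers them from the first $\delta$ parities. There is at most one solution, because at most $\delta$ blocks are erased and a punctured MDS code is MDS.

\begin{definition}
A case is {\em possible} if it yields a $k$-bit string that satisfies all $c$ parities (Criterion~1), and each recovered block contains its sub-block as a subsequence (Criterion~2). The string is then called a {\em candidate}.
\end{definition}

\noindent $4)$ {\em Deciding.} If all the possible cases yield the same candidate, the decoder outputs it. If two candidates differ, it reports a failure.

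\medskip
The candidates have a description that does not mention cases:
\begin{equation}
\label{e:cand}
\mathbf{v}\in GF(2)^k\text{ is a candidate}
\quad\Longleftrightarrow\quad
P(\mathbf{v})=P(\mathbf{u})\ \text{ and $\mathbf{w}$ is a subsequence of $\mathbf{v}$}.
\end{equation}
The two criteria give the forward implication. Conversely, an embedding of $\mathbf{w}$ in $\mathbf{v}$ determines a case whose unerased blocks are those of $\mathbf{v}$. That case yields $\mathbf{v}$ and meets both criteria. In particular, $\mathbf{u}$ is always a candidate, so the decoder never outputs a wrong message.

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:proof}
\subsection{Redundancy}
There are $c\ell$ parity bits and each is sent $\delta+1$ times, so $n-k=c(\delta+1)\log k$.

\subsection{Complexity}
An arithmetic operation in $GF(q)$ takes time $\mathcal{O}(\ell^2)$. Encoding uses $\mathcal{O}(m)$ such operations, and so takes time $\mathcal{O}(m\ell^2)=\mathcal{O}(k\ell)$.

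In each case, the decoder uses $\mathcal{O}(m)$ field operations to subtract the contribution of the unerased blocks from the parities, solve a linear system of constant size, and test Criterion~1. Cutting $\mathbf{w}$, testing Criterion~2, and comparing with the first candidate found are linear scans. The total time is $\mathcal{O}(m^{\delta}k\ell)=\mathcal{O}(k^{\delta+1}/\log^{\delta-1}k)$.

\subsection{Probability of decoding failure}
\label{sec:prob}
Condition on the deletion positions. Then $D=\{d_1<\cdots<d_{\delta}\}$ is fixed and $\mathbf{u}$ is still uniform. Let $\mathbf{b}\in GF(2)^{\delta}$ be uniform and independent of $\mathbf{u}$. For a set $E=\{e_1<\cdots<e_{\delta}\}\subseteq\{1,\ldots,k\}$, let $\mathbf{v}_E$ be the $k$-bit string that reads $\mathbf{b}$ on $E$ and $\mathbf{w}$ on the other positions. Define
\[
\mathbf{z}_E\triangleq\mathbf{u}+\mathbf{v}_E,
\qquad
S_E\triangleq\bigcup_{i=1}^{\delta}\big[\min(d_i,e_i),\,\max(d_i,e_i)\big],
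\]
where the intervals are sets of integers.

\begin{claim}
\label{claim:1}
The bits of $\mathbf{z}_E$ outside $S_E$ are zero, and those in $S_E$ are independent and uniform.
\end{claim}

\noindent The claim is proved in Section~\ref{sec:claim}. By~\eqref{e:cand}, a failure requires a string other than $\mathbf{u}$ that has the same parities as $\mathbf{u}$ and contains $\mathbf{w}$. Such a string equals $\mathbf{v}_E$ for some $E$ and one of the $2^{\delta}$ equally likely values of $\mathbf{b}$. The union bound gives
\begin{equation}
\label{e:union}
\Pr(F)\leq 2^{\delta}\sum_{E}\pi_E,
\qquad\text{where}\quad
\pi_E\triangleq\Pr\big(\mathbf{z}_E\neq\mathbf{0},\ P(\mathbf{z}_E)=\mathbf{0}\big).
\end{equation}
Call a block {\em full} if it has $\ell$ positions and all of them lie in $S_E$. Let $f=f(E)$ be the number of full blocks. We apply~\eqref{e:mds} twice.

First, a block that meets $S_E$ but contains none of the endpoints $d_i,e_i$ lies strictly inside one of the intervals. It is then not the last block, and it is full. So $\mathbf{z}_E$ is nonzero in at most $f+2\delta$ blocks, and~\eqref{e:mds} gives
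\begin{equation}
\label{e:zero}
\pi_E=0\quad\text{unless}\quad f\geq c+1-2\delta.
\end{equation}

Second, choose $r=\min(f,c)$ full blocks and condition on the bits of $\mathbf{z}_E$ outside them. By Claim~\ref{claim:1}, the $k^r$ ways of filling these blocks are equally likely. At most one of them gives $P(\mathbf{z}_E)=\mathbf{0}$, since the difference of two such strings would violate~\eqref{e:mds}. Hence
\begin{equation}
\label{e:small}
\pi_E\leq k^{-\min(f,c)}.
\end{equation}

It remains to sum over $E$.
\begin{itemize}
\item There are at most $k^{\delta}$ sets with $f\geq c$. Each has $\pi_E\leq k^{-c}$ by~\eqref{e:small}.
\item If $f<c$, then $|e_i-d_i|<(c+1)\ell$ for every $i$, since otherwise $c$ full blocks would lie between $d_i$ and $e_i$. So there are at most $(2(c+1)\ell)^{\delta}$ such sets. Each has $\pi_E\leq k^{2\delta-c-1}$ by~\eqref{e:zero} and~\eqref{e:small}.
\end{itemize}
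Substituting in~\eqref{e:union}, we get
\[
\Pr(F)\leq 2^{\delta}\Big(k^{\delta-c}+\big(2(c+1)\ell\big)^{\delta}k^{2\delta-c-1}\Big).
\]
This bound does not depend on the deletion positions, so averaging over them proves~\eqref{e:main}.\qed

\subsection{Proof of Claim~\ref{claim:1}}
\label{sec:claim}
We drop the subscript $E$. Let $\mathbf{a}$ be the restriction of $\mathbf{u}$ to $D$. The $k+\delta$ bits of $\mathbf{w}$, $\mathbf{a}$ and $\mathbf{b}$ are independent and uniform, and we regard them as variables, as in Example~\ref{ex:1}.

The entries $u_p$ and $v_p$ are the same variable exactly when $p\notin D\cup E$ and equally many elements of $D$ and of $E$ precede $p$. Since both sets are sorted, this says that for every $i$, the positions $d_i$ and $e_i$ are both smaller than $p$ or both larger than $p$. Thus $u_p$ and $v_p$ are the same variable if and only if $p\notin S$. In particular, $z_p=0$ outside $S$.

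Suppose that $\sum_{p\in T}(u_p+v_p)$ is the zero linear form for some nonempty $T\subseteq S$. Neither of the lists $(u_p)_{p\in T}$ and $(v_p)_{p\in T}$ repeats a variable, so they consist of the same variables. These must all belong to $\mathbf{w}$, whose variables occur in the same order in $\mathbf{u}$ and in $\mathbf{v}$. The two lists therefore agree term by term, which contradicts $T\subseteq S$. Hence the forms $z_p$, $p\in S$, are linearly independent over $GF(2)$. They define a linear map onto $GF(2)^{S}$, and a surjective linear map sends a uniform vector to a uniform vector.\qed

\section{Discussion}
\label{sec:disc}
The two remarks below are not needed for Theorem~\ref{thm:1}.

\begin{remark}[The original argument]
\label{rem:gap}
The argument in~\cite[Sections~VI-C and~VI-D]{GC} uses only Criterion~1, and drops the condition that the decoded string differs from $\mathbf{u}$. It then sums a pointwise bound on the distribution of that string over the set of strings that satisfy all the parities. However, the pointwise bound is conditioned only on the first $\delta$ parities, while this set also depends on the message through the other $c-\delta$. For $\delta=1$, the step would show that every wrong case meets Criterion~1 with probability at most $2/k^{c-1}$. In Example~\ref{ex:2} this probability is at least $1/2$. Our proof keeps the condition $\mathbf{z}_E\neq\mathbf{0}$ and uses it in~\eqref{e:zero}.
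\end{remark}

\begin{remark}[Tightness]
Let $c\geq 2\delta$ and $m>c+1$. We show that some MDS code and some deletion positions give
\[
\Pr(F)\geq 4^{-\delta}k^{2\delta-c-1}.
\]
Divide the first $c+1$ blocks into $\delta$ groups of at least two consecutive blocks each. In group $i$, let $d_i$ be the last position of the first block and $e_i$ the first position of the last block. Delete the positions $d_1,\ldots,d_{\delta}$. Then $|S_E|=(c+1-2\delta)\ell+2\delta$, and the indicator string $\mathbf{z}^*$ of $S_E$ is nonzero in exactly the first $c+1$ blocks.

Every $(m+c,m)$ linear MDS code has a codeword whose support is exactly the first $c+1$ coordinates. Scaling coordinates by nonzero constants preserves the MDS property, so we can choose the code to have $P(\mathbf{z}^*)=\mathbf{0}$. By Claim~\ref{claim:1}, $\mathbf{z}_E=\mathbf{z}^*$ with probability $2^{-|S_E|}=4^{-\delta}k^{2\delta-c-1}$. On this event, $\mathbf{v}_E$ is a second candidate by~\eqref{e:cand}, and the decoder fails.
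\end{remark}

\section{Conclusion}
\label{sec:conc}
We proved the main theorem on GC codes by studying the difference between the message and a competing string. For each choice of insertion positions, this difference is uniform on $\delta$ intervals, so the minimum distance of the MDS code is all that the analysis needs. The proof suggests two questions:
\begin{enumerate}
\item The second term of~\eqref{e:main} comes from insertion positions that are all close to the true ones. Which explicit MDS codes avoid this term and achieve $\Pr(F)=\mathcal{O}(k^{\delta-c})$ for $\delta\geq 2$?
\item Uniformity of the message enters only through Claim~\ref{claim:1}. What is the right bound for sources with memory, which are better models of real files?
\end{enumerate}

\end{document}
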